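\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}

\title{Solving generalized Fermat equations $ax^p+by^p=cz^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $r\ge5$ we find infinitely many equations $ax^p+by^p=cz^r$ which, for all large primes $p$, are everywhere locally soluble but have no primitive solution. No congruence condition is imposed on the solutions, and no space of modular forms has to be computed. Examples are $31x^p+y^p=2z^5$, $43x^p+y^p=2z^7$ and $125x^p+2y^p=z^5$.\\
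Math. Subject Classification: 11D41, 11F41, 11F80
\end{abstract}

\section{Introduction}

Fix a prime $r\ge5$ and pairwise coprime non-zero integers $a,b,c$, and consider the equation
\begin{equation}\label{eq}
ax^p+by^p=cz^r
\end{equation}
for large primes $p$. An integer solution is \emph{primitive} if $\gcd(x,y,z)=1$.

Two things can be said at once. First, a primitive solution with $x,y\in\{0,\pm1\}$ is a solution for every odd $p$, and the $abc$ conjecture predicts that there are no others when $p$ is large. Second, congruences never rule out solutions. Indeed, let $s$ be a prime. If $s\mid c$, then $-a/b$ is a $p$-th power in $\Z_s$ for $p$ large, which gives a primitive $s$-adic solution with $z=0$. If $s\nmid c$ and, say, $s\nmid b$, take $(0,(c/b)^m,(c/b)^n)$ with $mp-nr=1$.

For $r=2,3$ such equations can be attacked with Frey elliptic curves, as in [DM]. For $r\ge5$ no such curves are available, and Darmon [Da] proposed to use hyperelliptic Jacobians with real multiplication instead. His program has so far given partial results.
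\begin{itemize}
\item For regular $r$ and large $p$, Billerey, Chen, Dieulefait and Freitas [BCDF] exclude the non-trivial primitive solutions of $x^p+y^p=z^r$ with $xy$ odd and divisible by $r$.
\item For $r=5$, Chen and Koutsianas [CK] exclude those for which exactly one of $2$ and $5$ divides $xy$.
\item Azon [A] extends the method to equations with coefficients, and treats examples with $r=5$ by computing Hilbert newforms.
\end{itemize}
In signature $(r,r,p)$, where Frey elliptic curves do exist, Freitas [F] has recently found, for each $r\ge11$, infinitely many equations that can be solved for all large $p$ with no condition on the solutions. To our knowledge, the corresponding problem for (\ref{eq}) has remained open.

We solve it here for every $r\ge5$. Suppose that some prime $q\ne r$ divides $c$ to a power prime to $r$. We show that, after multiplying $a$ by any prime $\ell$ from a set of positive density, equation (\ref{eq}) has no primitive solution for large $p$. We also obtain explicit families, one of them with $c=1$ (Theorem \ref{main}). We do not solve $x^p+y^p=z^r$ itself, and we do not make the bound on $p$ explicit.

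The proof has two steps. Solutions for infinitely many $p$ force a single Hilbert newform to inherit the coefficient field of the Frey Jacobian, its Galois symmetry, and its Eisenstein congruence at the prime above $r$. This kind of argument goes back to Mazur (see [Se, \S4.3]), and it is applied to coefficient fields and inner twists in [Di]. The Eisenstein congruence was already exploited, for regular $r$, in [Da] and [BCDF]. In the second step, Ribet's lattice construction [Ri] attaches two dihedral fields to the newform. The main point is that, because the coefficient field is so small, the prime $q$ ramifies in both fields while $\ell$ splits completely in one of them. A suitable choice of $\ell$ makes this impossible. For the modularity of the Frey Jacobian we rely on the recent preprint of Mocanu, Pacetti and Villagra Torcomian [MPV].

\section{From infinitely many exponents to one Galois representation}

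Let $\zeta$ be a primitive $r$-th root of unity, $L=\Q(\zeta)$ and $K=\Q(\zeta+\zeta^{-1})$. Let $\OO$ be the ring of integers of $K$ and $\fr$ its only prime above $r$. We have $\OO/\fr=\F_r$, and $\fr$ is generated by the difference of any two distinct numbers of the form $\zeta^j+\zeta^{-j}$. We write $\omega$ for the quadratic character of $L/K$, which is also the mod $r$ cyclotomic character of $G_K$. Cyclotomic characters are denoted by $\chi$. For a prime $v$ of $K$, the decomposition and inertia groups are $D_v$ and $I_v$.

\subsection*{The Frey Jacobian}

For $t\in\Q\setminus\{0,1\}$ consider the hyperelliptic curve of genus $r-1$
$$Z_t:\quad W^2-(1+U^r)W+tU^r=0 .$$
It has the automorphism $[\zeta]:(U,W)\mapsto(\zeta U,W)$, with quotient $\mathbb P^1$. It also has the involution $\tau:(U,W)\mapsto(1/U,W/U^r)$, which inverts $[\zeta]$. In the coordinates $u=U+1/U$ and $w=W(1+U)/U^{(r+1)/2}$, the quotient by $\tau$ is
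$$C_t:\quad w^2-h(u)w+t(u+2)=0,\qquad h(u)=\prod_{j=0}^{(r-1)/2}(u+\zeta^j+\zeta^{-j}).$$
Completing the square shows that this is the curve $C_r^+(t)$ of [Da]; see also [TTV]. Its Jacobian $J_t$ has dimension $(r-1)/2$, and $[\zeta]+[\zeta]^{-1}$ gives it real multiplication by $K$, defined over $K$. So we have a compatible system
$$\rho_{t,\lambda}:G_K\to\GL_2(K_\lambda)$$
with determinant $\chi$. At a prime $v$ of good reduction, the trace of Frobenius $a_v(t)$ lies in $\OO$, and its conjugates have absolute value at most $2\sqrt{Nv}$. We need three identities:
\begin{align}
a_{\sigma v}(t)&=\sigma(a_v(t))\qquad(\sigma\in\Gal(K/\Q)),\label{sym}\\
a_v(t)&\equiv1+Nv\pmod{\fr}\qquad(v\ne\fr),\label{eis}\\
\rho_{1-t,\lambda}&\cong\rho_{t,\lambda}\otimes\omega.\label{tw}
\end{align}

The first holds because $J_t$ is defined over $\Q$ and $G_\Q$ acts $K$-semilinearly on its Tate modules.

For the second, the function $w^2/(u+2)$ has no zero or pole on the affine part of $C_t$, and it has a pole of order $r$ at one of the two rational points at infinity. Hence $J_t(\Q)$ has a point of order $r$, and the semisimplified reduction of $\rho_{t,\fr}$ is $1\oplus\omega$.

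For the third, $(U,W)\mapsto(-U,1-W)$ is an isomorphism $Z_{1-t}\to Z_t$. It commutes with $[\zeta]$, and it carries $\tau$ to the product of $\tau$ and the hyperelliptic involution. So the rational Tate modules of $J_t$ and $J_{1-t}$ are the two eigenspaces of $\tau$ in that of $Z_t$. They are exchanged by the isogeny $[\zeta]-[\zeta]^{-1}$, on which $G_K$ acts through $\omega$.

The reduction of $J_t$ is studied in [Da], [CK] and [A]. We prove the facts that we use, since we need them in residue characteristic $2$ as well.

\begin{lem}\label{local}
Let $v$ be a prime of $K$ above the rational prime $s$.
\begin{enumerate}
\item[(i)] If $s\ne r$ and $\ord_st=\ord_s(1-t)=0$, then $J_t$ has good reduction at $v$.
\item[(ii)] If $s\ne r$ and $\ord_st=-n<0$, then $J_t$ has potentially good reduction at $v$, and good reduction when $r\mid n$. If $r\nmid n$, $\lambda\nmid s$ and $g\in I_v$ moves $s^{1/r}$, then $\tr\rho_{t,\lambda}(g)=\zeta^j+\zeta^{-j}$ for some $j$ prime to $r$.
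\item[(iii)] If $\ord_st=n>0$, with $n\ge3$ in case $s=r$, then $J_t$ has split totally toric reduction at $v$. If moreover $s\ne r$ and $p$ is an odd prime dividing $n$, then $J_t[p]$ is finite at $v$, that is, it extends to a finite flat group scheme over $\OO_v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In characteristic different from $r$, a singular point of the equation of $Z_t$ has $U\ne0$ and $W=t$, which forces $t^2=t$. The chart at infinity has the same equation.

(ii) Choose $\xi$ with $\xi^r=-1/t$, and put $u=u_1/\xi$ and $w=w_1/\xi^{(r+1)/2}$. The equation of $C_t$ then reduces to $w_1^2-u_1^{(r+1)/2}w_1=u_1$. This curve is smooth. Its chart at infinity is $w_2^2-w_2=u_2^r$, with $u_2=1/(\xi u)$ and $w_2=w/u^{(r+1)/2}$.

If $r\mid n$, then $K_v(\xi)/K_v$ is unramified. Otherwise $g$ moves $\xi$, and so it acts on the special fibre by multiplying $u_2$ by a primitive $r$-th root of unity. The quotient by this automorphism is $\mathbb P^1$, so all the eigenvalues of $g$ are primitive $r$-th roots of unity. Finally, $\det\rho_{t,\lambda}(g)=1$.

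(iii) If $s\ne r$, the curve $C_t$ reduces to $w(w-h(u))=0$. This is a pair of rational curves meeting transversally in $(r+1)/2$ points, all rational over the residue field. So the reduction of $J_t$ is a split torus.

If $s=r$, let $\varpi$ generate $\fr$, and put $u+2=\varpi u_1$ and $w=\varpi^{(r+1)/2}w_1$. We get
$$w_1^2-h_1(u_1)w_1+t\varpi^{-r}u_1=0,$$
where $h_1$ is monic and its roots lie in $\OO$ and are distinct modulo $\fr$. Since $\ord_\fr t\ge3(r-1)/2>r$, the special fibre has the same shape as before.

For the last assertion, $Z_t$ reduces to two rational curves meeting in $r$ points. The equation $W(W-1-U^r)=-tU^r$ shows that each node has thickness $n$. Hence all periods in the rigid uniformization of its Jacobian have valuation divisible by $n$, and so they are units up to $p$-th powers. The $p$-torsion of this Jacobian is therefore finite at $v$, and $J_t[p]$ is a direct summand of it.
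\end{proof}

By (\ref{tw}), part (iii) also describes $\rho_{t,\lambda}$, up to the twist by $\omega$, at the primes where $1-t$ has positive valuation.

\subsection*{Modularity and level lowering}

By a \emph{newform} we mean a cuspidal Hilbert newform over $K$ of parallel weight $2$ and trivial character. We use the following results.

\medskip\noindent
\textbf{Modularity} ([MPV, Theorem A(1)], for the parameters $(1/r,-1/r),(0,0)$; see \S1.4 and \S4.1 there for the identification with $C_t$). \emph{If $t\in\Q$ is not one of $0$, $1$, $2^{\pm1}$, $4^{\pm1}$, $(4/3)^{\pm1}$, then the system $\rho_{t,\lambda}$ is attached to a newform.}

\medskip\noindent
\textbf{Level lowering} ([Fu], [J], [Raj], combined as in [FS1, Theorem 7]). \emph{Let $\fn$ be an ideal of $\OO$, and let $p$ be large in terms of $K$ and $\fn$. Let $\bar\rho$ be an absolutely irreducible mod $p$ representation attached to a newform of level $\fn\fm$, with $\fm$ squarefree and prime to $\fn$. If $\bar\rho$ is finite at all primes dividing $\fm$, then it is attached to a newform of level dividing $\fn$.}

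\medskip\noindent
\textbf{Local-global compatibility} ([Ca], [T]; see [Sk] for the complete statement). \emph{For a newform $f$ and a prime $v\nmid p$, the restriction to $D_v$ of a $p$-adic representation of $f$ corresponds to the local component $f_v$.} In particular, each element $g$ of the Weil group at $v$ has a trace $a_f(g)\in\overline\Q$ which does not depend on $p$.

\subsection*{The representation attached to a solution}

Until the end of Section 3 we make two assumptions on the coefficients.
\begin{itemize}
\item[(H1)] There is a prime $\ell\mid a$ such that either $\ell\equiv1\pmod r$, or $\ell=r$ and $r^3\mid a$.
\item[(H2)] There is a prime $q\ne r$ with $r\nmid\ord_qc$.
\end{itemize}
Let $S$ be the set of primes dividing $rabc$. Let $(x,y,z)$ be a primitive solution of (\ref{eq}), with $p$ large in terms of $r,a,b,c$.

First, $xyz\ne0$. If $z=0$, then $x,y=\pm1$ and $a=\pm b$, against (H1). If $x=0$, then $y=\pm1$, $c=\pm1$ and $b$ is an $r$-th power, against (H2). The case $y=0$ is symmetric. We can therefore put
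$$t=\frac{ax^p}{cz^r},\qquad 1-t=\frac{by^p}{cz^r}.$$
The valuations of $t$ are as follows.
\begin{itemize}
\item A prime $s\notin S$ divides at most one of $x,y,z$. By Lemma \ref{local}, $J_t$ has good reduction above $s$ unless $s\mid xy$. In that case it has toric reduction, and $J_t[p]$ is finite above $s$.
\item A prime $s\mid c$ does not divide $xy$, since otherwise it would divide both $x$ and $y$, and then $s^p\mid c$. In particular, $\ord_qt$ is negative and prime to $r$.
\item Let $s\mid a$. If $s\nmid y$, then $\ord_st\ge\ord_sa$. If $s\mid y$, then $s\mid z$, $s\nmid x$ and $\ord_s(z^r)=\ord_sa$, so that $\ord_s(1-t)\ge p-\ord_sa\ge3$. This second case requires $r\mid\ord_sa$. The same holds for $s\mid b$, with $t$ and $1-t$ exchanged.
\end{itemize}
Thus $\ord_\ell(t(1-t))>0$. As $\ell\ge5$, the number $t$ is not one of the exceptions in the modularity theorem. Moreover, by Lemma \ref{local}(iii) and (\ref{tw}), there is $\eta\in\{1,\omega\}$ such that
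\begin{equation}\label{st}
\tr\rho_{t,\lambda}(g)=\eta(g)(1+\chi(g))\qquad(g\in D_v,\ v\mid\ell,\ \lambda\nmid\ell).
\end{equation}
We can take $\eta=1$ if $\ord_\ell t>0$.

Choose a prime $\fP$ of $\overline\Q$ above $p$. Let $\bar\rho:G_K\to\GL_2(\overline\F_p)$ be the semisimplified reduction of $\rho_{t,\fP\cap K}$. The next lemma follows the method of [FS2] and [BCDF].

\begin{lem}\label{irr}
If $p$ is large in terms of $r,a,b,c$, then $\bar\rho$ is irreducible.
\end{lem}

\begin{proof}
Suppose that $\bar\rho=\theta\oplus\theta'$. The variety $J_t$ becomes semistable over $K(J_t[15])$. Hence $\theta^e$ and $\theta'^e$ are unramified at all finite primes not above $p$, where $e=\#\GL_{r-1}(\Z/15\Z)$.

Above $p$, the field $K$ is unramified and $J_t[p]$ is finite. By [Ray, \S3.4], the restriction of $\theta$ to inertia there is a product of fundamental characters with exponents $0$ or $1$. Using $\fP$, index these exponents as $n_\sigma$, for $\sigma\in\Gal(K/\Q)$. Class field theory gives
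$$\prod_\sigma\sigma(\varepsilon)^{en_\sigma}\equiv1\pmod\fP$$
for every totally positive unit $\varepsilon$ of $K$. If $(n_\sigma)$ is not constant, Dirichlet's unit theorem provides an $\varepsilon$, depending only on $(n_\sigma)$, for which the left side is not $1$. This bounds $p$. So we may assume that $(n_\sigma)$ is constant. After exchanging $\theta$ and $\theta'$ if necessary, $\theta$ is then unramified above $p$. It follows that $\theta^m=1$, where $m$ is $e$ times the narrow class number of $K$.

Now let $\fq\mid q$, and let $\phi\in D_\fq$ lift Frobenius. Since $J_t$ has potentially good reduction at $\fq$, the characteristic polynomial $P$ of $\phi^m$ on $T_pJ_t$ has integer coefficients, and its roots have absolute value $N\fq^{m/2}$ ([ST, Theorem 3]). Therefore
$$0<|P(1)|\le(1+N\fq^{m/2})^{r-1}.$$
But $\theta(\phi^m)=1$ gives $p\mid P(1)$, which again bounds $p$.
\end{proof}

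\begin{prop}\label{limit}
Suppose that (\ref{eq}) has primitive solutions for infinitely many primes $p$. Then there is a continuous, absolutely irreducible representation $\rho:G_K\to\GL_2(K_\fr)$, with determinant $\chi$ and unramified outside $S$, such that:
\begin{enumerate}
\item[(a)] $\tr\rho\equiv1+\omega\pmod\fr$;
\item[(b)] $\tr\rho(\sigma g\sigma^{-1})=\sigma(\tr\rho(g))$ for all $g\in G_K$ and $\sigma\in G_\Q$;
\item[(c)] for $v\mid\ell$, there is a $D_v$-stable line in $K_\fr^2$ on which $D_v$ acts by $\eta\chi$, with $\eta$ as in (\ref{st});
\item[(d)] for $\fq\mid q$, there is $g\in I_\fq$ such that $2-\tr\rho(g)$ is a uniformizer of $K_\fr$.
\end{enumerate}
\end{prop}

\begin{proof}
The conductor exponents of $J_t$ above $S$ are bounded independently of $t$, by [BK]. By modularity, Lemma \ref{irr} and level lowering, $\bar\rho$ is attached to one of finitely many newforms, all of level supported above $S$. Keep an infinite set of exponents $p$, with one solution and one prime $\fP$ for each, for which the newform $f$ and the character $\eta$ are always the same.

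We use the following remark repeatedly. If a fixed algebraic number is congruent modulo $\fP$ to an element of a fixed finite set, and $p$ is large, then the two are equal.

Fix a prime $s\notin S$ and let $v\mid s$. If $J_t$ has toric reduction at $v$, then $a_v(f)\equiv\pm(1+Nv)\pmod\fP$. Equality is impossible, because $f_v$ is unramified and generic. So for large $p$ the variety $J_t$ has good reduction at $v$, and $a_v(f)\equiv a_v(t)\pmod\fP$. The numbers $a_v(t)$ lie in a finite set that depends only on $s$. Hence, for large $p$, we have $a_v(f)=a_v(t)$ for all $v\mid s$ at once.

It follows that the eigenvalues $a_v(f)$, for $v$ not above $S$, lie in $\OO$ and satisfy (\ref{sym}) and (\ref{eis}). Let $\rho$ be the representation of $f$ at a prime above $\fr$. It is absolutely irreducible, since $f$ is cuspidal. It is odd and has traces in $K_\fr$, so it can be realized over $K_\fr$. Chebotarev's theorem now gives (a) and (b).

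Let $v\mid\ell$. By (\ref{st}) and the remark, $a_f(g)=\eta(g)(1+\chi(g))$ for every $g$ in the Weil group at $v$. As $f_v$ is generic, it is the Steinberg representation twisted by $\eta$. For $\ell\ne r$, property (c) follows from local-global compatibility. For $\ell=r$, the newform $f\otimes\eta$ has eigenvalue $1$ at $\fr$, so it is ordinary, and (c) follows from [W, Theorem 2]. In both cases the line is defined over $K_\fr$, because $\eta\chi$ and $\eta$ are distinct characters of $D_v$ with values in $K_\fr$.

Finally, let $g\in I_\fq$ move $q^{1/r}$. By Lemma \ref{local}(ii) and the remark, $a_f(g)=\zeta^j+\zeta^{-j}$ with $r\nmid j$. This gives (d).
\end{proof}

\section{From one representation to two dihedral fields}

Call a number field $F$ \emph{admissible} if it is cyclic of degree $r$ over $L$, dihedral over $K$, and Galois over $\Q$. We attach two admissible fields to $\rho$, following [Ri]. The construction uses neither (c) nor (d).

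Let $\kappa\in G_K$ be a complex conjugation. Choose a basis $e_1,e_2$ in which $\rho(\kappa)=\operatorname{diag}(-1,1)$, and write
$$\rho(g)=\begin{pmatrix}\alpha(g)&\beta(g)\\ \gamma(g)&\delta(g)\end{pmatrix}.$$
Applying (a) to $g$ and $g\kappa$, we see that $\alpha$ and $\delta$ take values in $\OO_\fr$, with $\alpha\equiv\omega$ and $\delta\equiv1$ modulo $\fr$. Hence
$$\beta(g)\gamma(g')=\alpha(gg')-\alpha(g)\alpha(g')\equiv0\pmod\fr\qquad(g,g'\in G_K).$$
As $\rho$ is irreducible, neither $\beta$ nor $\gamma$ vanishes identically. Rescale $e_2$ so that the values of $\beta$ generate $\OO_\fr$. The values of $\gamma$ then generate $\varpi^n\OO_\fr$ for some $n\ge1$, where $\varpi$ is a uniformizer.

A stable lattice is the sum of its two $\kappa$-eigenspaces. Up to homothety, the stable lattices are therefore
$$\Lambda_i=\OO_\fr e_1\oplus\varpi^i\OO_\fr e_2\qquad(0\le i\le n).$$
Their reductions are split for $0<i<n$. The reductions of $\Lambda_0$ and $\Lambda_n$ are
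$$\begin{pmatrix}\omega&\bar\beta\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\omega&0\\ \bar\gamma&1\end{pmatrix},$$
where $\bar\beta$ and $\bar\gamma$ are the reductions of $\beta$ and $\varpi^{-n}\gamma$. Both are non-split, so both have dihedral image of order $2r$. Let $F_\beta$ and $F_\gamma$ be the fields that they cut out. Over $L$, these fields correspond to the homomorphisms $\bar\beta,\bar\gamma:G_L\to\F_r$. They are unramified outside $S$.

They are also Galois over $\Q$, and hence admissible. To see this, let $\sigma\in G_\Q$. By (b), the representation $g\mapsto\sigma^{-1}(\rho(\sigma g\sigma^{-1}))$ is isomorphic to $\rho$. Since $\sigma$ acts trivially on $\OO/\fr$, it has a lattice whose reduction is non-split, has $\omega$ as a subrepresentation, and cuts out $\sigma^{-1}F_\beta$. But $\Lambda_0$ is, up to homothety, the only lattice of $\rho$ whose reduction is non-split with subrepresentation $\omega$. So $\sigma^{-1}F_\beta=F_\beta$. The argument for $F_\gamma$ is the same.

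\begin{prop}\label{field}
Assume (H1) and (H2), and suppose that (\ref{eq}) has primitive solutions for infinitely many primes $p$. Then there is an admissible field $F$, unramified outside $S$ and ramified at $q$, in which all the primes of $L$ above $\ell$ split.
\end{prop}

\begin{proof}
Take $g\in I_\fq$ as in (d). It lies in $G_L$ and $\det\rho(g)=1$, so
$$2-\tr\rho(g)=\det(\rho(g)-1)=(\alpha(g)-1)(\delta(g)-1)-\beta(g)\gamma(g).$$
The left side has valuation $1$, and the first term on the right has valuation at least $2$. Hence $\beta(g)\gamma(g)$ has valuation exactly $1$. This shows that $n=1$, and that $\bar\beta(g)$ and $\bar\gamma(g)$ are both non-zero. So $q$ ramifies in both $F_\beta$ and $F_\gamma$.

Fix $v\mid\ell$, and let $x_1e_1+x_2e_2$ span the stable line in (c). Let $g\in D_v\cap G_L$. The characteristic polynomial of $\rho(g)$ is $(X-1)^2$ modulo $\fr$, so the eigenvalue $\nu$ of $g$ on this line satisfies $\nu\equiv1\pmod\fr$. We have
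$$\beta(g)x_2=(\nu-\alpha(g))x_1,\qquad\gamma(g)x_1=(\nu-\delta(g))x_2,$$
and both $\nu-\alpha(g)$ and $\nu-\delta(g)$ are divisible by $\varpi$.

If $\ord_\fr x_2\le\ord_\fr x_1$, the first equation gives $\bar\beta(g)=0$ for all such $g$. Otherwise $\varpi$ divides $x_2/x_1$, and the second equation gives $\varpi^2\mid\gamma(g)$. Since $n=1$, this means that $\bar\gamma(g)=0$ for all such $g$.

So some prime of $L$ above $\ell$ splits in $F_\beta$ or in $F_\gamma$. That field is Galois over $\Q$, so all the primes of $L$ above $\ell$ split in it.
\end{proof}

This proof needs $\rho$ to be defined over $K_\fr$ itself. Over a ramified extension, $2-\zeta^j-\zeta^{-j}$ is no longer a uniformizer and the argument fails.

When $q$ is inert in $K$, the field $F$ can be written down.

\begin{lem}\label{kummer}
Suppose that $q$ generates $(\Z/r\Z)^\times/\{\pm1\}$. Then an admissible field $F$ ramified at $q$ has the form $L(m^{1/r})$, where $m$ is a positive integer, $\ord_qm=1$, and every prime factor of $m$ ramifies in $F/\Q$.
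\end{lem}

\begin{proof}
Write $F=L(\mu^{1/r})$. Complex conjugation inverts both $\Gal(F/L)$ and $\zeta$, so it fixes the class of $\mu$ in $L^\times/L^{\times r}$. Replacing $\mu$ by $\mu\bar\mu$, we may assume that $\mu\in K$.

Since $F/\Q$ is Galois, there is a character $\psi:\Gal(K/\Q)\to\F_r^\times$ such that $\sigma\mu=\mu^{\psi(\sigma)}$ modulo $r$-th powers. There is only one prime $\fq$ of $K$ above $q$, and $r\nmid\ord_\fq\mu$. Comparing valuations at $\fq$ gives $\psi=1$.

Thus $N_{K/\Q}(\mu)=\mu^{(r-1)/2}$ modulo $r$-th powers, and we may take $\mu\in\Q$. Let $m$ be the positive $r$-th power free integer that represents the power of $\mu$ with valuation $1$ modulo $r$ at $q$. Every prime factor of $m$ ramifies in $F/\Q$.
\end{proof}

\section{Three families without solutions}

Let $a,b,c$ satisfy (H2), and let $S_0$ be the set of primes dividing $rabc$. We look for primes $\ell\notin S_0$ for which Proposition \ref{field}, applied to the coefficients $(\ell^ka,b,c)$, gives a contradiction.

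Let $\mathcal A$ be the set of admissible fields that are unramified outside $S_0$ and ramified at $q$. It is finite, by Hermite's theorem. If $\ell\equiv1\pmod r$, then $\ell$ splits completely in the field $F$ of the proposition. In particular $F$ is unramified at $\ell$, so $F\in\mathcal A$. It is therefore enough that
\begin{equation}\label{crit}
\ell\equiv1\pmod r,\quad\text{and $\ell$ splits completely in no field of $\mathcal A$.}
\end{equation}

Let $M$ be the compositum of the fields in $\mathcal A$. It is Galois over $\Q$, and abelian of exponent $r$ over $L$. An inertia group at $q$ in $\Gal(M/\Q)$ lies in $\Gal(M/L)$, so it is tame, hence cyclic. Let $\sigma_0$ be a generator. Each field in $\mathcal A$ is Galois over $\Q$ and ramified at $q$, so $\sigma_0$ acts non-trivially on it. Hence (\ref{crit}) holds whenever $\Frob_\ell$ is conjugate to $\sigma_0$. By Chebotarev's theorem these primes have positive density.

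Suppose now that $q$ generates $(\Z/r\Z)^\times/\{\pm1\}$. By Lemma \ref{kummer}, each field in $\mathcal A$ is $L(m^{1/r})$, where $m$ is $q$ times a product of powers of the other primes in $S_0$. So (\ref{crit}) holds for a prime $\ell\equiv1\pmod r$ if $q$ is the only prime in $S_0$ that is not an $r$-th power modulo $\ell$.

We can also take $\ell=r$. Let $(a,b,c)=(r^k,1,q^j)$, where $k\ge3$, $r\nmid j$, and $q$ is a primitive root modulo $r^2$. The field of Proposition \ref{field} is $L(m^{1/r})$ with $m=qr^i$. The prime of $L$ above $r$ splits in it, so $m$ is an $r$-th power in $\Q_r(\zeta)$. Taking norms, $m$ is an $r$-th power in $\Q_r$. This forces $r\mid i$ and $q^{r-1}\equiv1\pmod{r^2}$, a contradiction.

We have proved the first two parts of the following theorem.

\begin{teo}\label{main}
Let $r\ge5$ and $q\ne r$ be primes. Each of the following equations has no primitive solution when the prime $p$ is large enough in terms of $r$ and the coefficients.
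\begin{enumerate}
\item[(1)] The equation
$$\ell^kax^p+by^p=cz^r,$$
where $a,b,c$ are pairwise coprime non-zero integers with $r\nmid\ord_qc$, $k\ge1$, and $\ell$ belongs to a set of primes of positive density that depends only on $r,q,a,b,c$.

If $q$ generates $(\Z/r\Z)^\times/\{\pm1\}$, one can take any prime $\ell\equiv1\pmod r$, $\ell\nmid abc$, such that $q$ is the only prime factor of $rabc$ that is not an $r$-th power modulo $\ell$.
\item[(2)] The equation
$$r^kx^p+y^p=q^jz^r,$$
where $q$ is a primitive root modulo $r^2$, $k\ge3$, $j\ge1$ and $r\nmid j$.
\item[(3)] The equation
$$r^kx^p+q^jy^p=z^r,$$
where $r$ is regular, $q$ is a primitive root modulo $r^2$, $k\ge3$, $j\ge1$ and $r\nmid jk$.
\end{enumerate}
\end{teo}

For example, part (1) with $q=2$ applies to
$$31x^p+y^p=2z^5,\qquad43x^p+y^p=2z^7,\qquad157x^p+y^p=2z^{13}.$$
In each case $2$ generates $(\Z/r\Z)^\times/\{\pm1\}$. Also $\ell=r^2\pm r+1$, so $r^6\equiv1\pmod\ell$ and $r$ is an $r$-th power modulo $\ell$. On the other hand, $2^{(\ell-1)/r}$ is congruent to $2$, $21$ and $14$ respectively, so $2$ is not an $r$-th power. Part (3) applies to $125x^p+2y^p=z^5$.

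\begin{cor}
Let $ax^p+by^p=cz^r$ be any of the equations in Theorem \ref{main}. Then there are only finitely many quadruples $(x,y,z,n)$ of integers with $n\ge3$, $\gcd(x,y,z)=1$ and $ax^n+by^n=cz^r$.
\end{cor}

\begin{proof}
By the theorem, the prime factors of $n$ are bounded. So $n$ has a divisor $n_0$ which is $4$ or a bounded odd prime. Since $2/n_0+1/r<1$, the equation with exponent $n_0$ has finitely many primitive solutions ([DG, Theorem 2]). Hence $x^n$, $y^n$ and $z$ are bounded. We cannot have $|x|,|y|\le1$, since this would give a primitive solution for every odd $p$. So $n$ is bounded too.
\end{proof}

\noindent
Remark: When $q$ generates $(\Z/r\Z)^\times/\{\pm1\}$, the explicit condition in part (1) solves $\ell x^p+y^p=qz^r$ for a set of primes $\ell$ of density $1/r^2$. The $abc$ conjecture predicts the same conclusion for a set of density one. Can this be proved by using $\rho$ modulo higher powers of $\fr$?

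\medskip
We still have to prove part (3). Here $(a,b,c)=(r^k,q^j,1)$, and (H1) holds with $\ell=r$, but (H2) fails. In Section 2, hypothesis (H2) served three purposes: it gave $xy\ne0$, the last paragraph of the proof of Lemma \ref{irr}, and property (d). We recover the first two and do without the third.

Since neither $a$ nor $b$ is an $r$-th power, we still have $xy\ne0$. Since $r\nmid jk$, our list of valuations gives $\ord_rt\ge k\ge3$ and $\ord_q(1-t)>0$. So $\eta=1$, and $J_t$ is semistable at every prime of $K$.

Suppose that $\bar\rho=\theta\oplus\theta'$. As in Lemma \ref{irr}, for large $p$ we may assume that $\theta$ is unramified above $p$. By semistability, $\theta$ is then unramified at every finite prime. The prime $q$ is inert in $L$, so $\fq=q\OO$ is prime and $\omega(\Frob_\fq)=-1$. As $\fq$ has a totally positive generator, $\theta(\Frob_\fq)=1$. But by Lemma \ref{local}(iii) and (\ref{tw}), the eigenvalues of a Frobenius element at $\fq$ are $-1$ and $-N\fq$. Hence $p$ divides $2(N\fq+1)$. So $\bar\rho$ is irreducible for large $p$.

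If there are primitive solutions for infinitely many $p$, we therefore obtain a representation $\rho$ as in Proposition \ref{limit}, unramified outside $\{r,q\}$ and satisfying (a), (b) and (c). This is enough to construct the admissible field $F_\gamma$.

The reduction of $\Lambda_n$ contains a line on which $G_K$ acts trivially. By (c), it also contains a line on which $D_\fr$ acts by $\omega$. Since $\omega$ is non-trivial on $D_\fr$, the two lines are distinct. Hence $D_\fr\cap G_L$ acts trivially, and the prime of $L$ above $r$ splits in $F_\gamma$.

If $q$ ramifies in $F_\gamma$, then Lemma \ref{kummer} gives $q^{r-1}\equiv1\pmod{r^2}$, exactly as in part (2). If it does not, then $F_\gamma/L$ is an everywhere unramified cyclic extension of degree $r$, so $r$ divides the class number of $L$. Both conclusions contradict the hypotheses of part (3). This completes the proof of Theorem \ref{main}.

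\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[A] Azon, M., {\it Effective Darmon's program for the generalised Fermat equation}, arXiv:2504.01967

[BCDF] Billerey, N., Chen, I., Dieulefait, L., Freitas, N., {\it A result on the equation $x^p+y^p=z^r$ using Frey abelian varieties}, Proc. Amer. Math. Soc., 145 (2017), 4111--4117

[BK] Brumer, A., Kramer, K., {\it The conductor of an abelian variety}, Compositio Math., 92 (1994), 227--248

[Ca] Carayol, H., {\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup., 19 (1986), 409--468

[CK] Chen, I., Koutsianas, A., {\it A modular approach to Fermat equations of signature $(p,p,5)$ using Frey hyperelliptic curves}, arXiv:2210.02316

[Da] Darmon, H., {\it Rigid local systems, Hilbert modular forms, and Fermat's last theorem}, Duke Math. J., 102 (2000), 413--449

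[DG] Darmon, H., Granville, A., {\it On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc., 27 (1995), 513--543

[DM] Darmon, H., Merel, L., {\it Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math., 490 (1997), 81--100

[Di] Dieulefait, L., {\it Solving diophantine equations $x^4+y^4=qz^p$}, Acta Arith., 117 (2005), 207--211

[F] Freitas, N., {\it On Fermat-type equations of signature $(r,r,p)$}, arXiv:2609.32509

[FS1] Freitas, N., Siksek, S., {\it The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compositio Math., 151 (2015), 1395--1415

[FS2] Freitas, N., Siksek, S., {\it Criteria for irreducibility of mod $p$ representations of Frey curves}, J. Th\'eor. Nombres Bordeaux, 27 (2015), 67--76

[Fu] Fujiwara, K., {\it Level optimization in the totally real case}, arXiv:math/0602586

[J] Jarvis, F., {\it Correspondences on Shimura curves and Mazur's principle at $p$}, Pacific J. Math., 213 (2004), 267--280

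[MPV] Mocanu, D., Pacetti, A., Villagra Torcomian, L., {\it On modularity of totally real rank 2 hypergeometric motives and Darmon's program}, arXiv:2612.18507

[Raj] Rajaei, A., {\it On the levels of mod $\ell$ Hilbert modular forms}, J. Reine Angew. Math., 537 (2001), 33--65

[Ray] Raynaud, M., {\it Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France, 102 (1974), 241--280

[Ri] Ribet, K., {\it A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math., 34 (1976), 151--162

[Se] Serre, J.-P., {\it Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\overline\Q/\Q)$}, Duke Math. J., 54 (1987), 179--230

[ST] Serre, J.-P., Tate, J., {\it Good reduction of abelian varieties}, Ann. of Math., 88 (1968), 492--517

[Sk] Skinner, C., {\it A note on the $p$-adic Galois representations attached to Hilbert modular forms}, Doc. Math., 14 (2009), 241--258

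[TTV] Tautz, W., Top, J., Verberkmoes, A., {\it Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math., 43 (1991), 1055--1064

[T] Taylor, R., {\it On Galois representations associated to Hilbert modular forms}, Invent. Math., 98 (1989), 265--280

[W] Wiles, A., {\it On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math., 94 (1988), 529--573

\endgroup
\end{document}
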